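\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathsf G}
\newcommand{\B}{\mathsf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

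\begin{document}

\title[Recovering a space of matrices from a curve]
{Recovering a $6$-dimensional subspace of $4\times4$ matrices from its curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirvasitu, Smith and Vancliff attach to a $6$-dimensional space $R$ of
$4\times4$ matrices a subscheme $\X_R$ of the Grassmannian
$\G(2,4)\subseteq\PP^5$. They prove that it has degree $20$ if it is a curve
and the characteristic is not $2$. We prove that this curve is a complete
invariant.

In every characteristic, if $\X_R$ is a curve then it is arithmetically
Cohen--Macaulay of degree $20$ and arithmetic genus $21$, and it determines $R$
up to column operations, however singular or non-reduced it may be. Analogous
statements hold for $4\times m$ matrices. Over $\CC$, a general $R$ is
determined up to row operations, column operations and transposition by the
isomorphism class of the abstract curve $\X_R$.

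The first group of results applies to the line schemes of non-commutative
analogues of $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a $4$-dimensional vector space over an algebraically closed field
$\Bbbk$, and let $R\subseteq V\otimes V$ have dimension $6$. The $2$-planes
$Q\subseteq V$ for which $Q\otimes V$ meets $R$ non-trivially are the points of
a closed subscheme $\X_R\subseteq\G(2,V)\subseteq\PP^5$. We first state our
result in this setting. The full statement is Theorem~\ref{main}.

\begin{theorem}[Short version of Theorem~\ref{main}]
The scheme $\X_R$ is connected. If it has dimension one, then, in any
characteristic, its homogeneous coordinate ring is Cohen--Macaulay with Hilbert
series
\[
\frac{1+4t+9t^2+6t^3}{(1-t)^2},
\]
and the subscheme $\X_R\subseteq\G(2,V)$ determines $R$ up to the action of
$1\otimes\GL(V)$. If $\Bbbk=\CC$ and $R$ is general, the abstract curve $\X_R$
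determines $R$ up to the action of $\GL(V)\times\GL(V)$ and transposition.
\end{theorem}

\subsection{Linear algebra problems}
Chirvasitu, Smith and Vancliff \cite{CSV} proposed $\X_R$ as a means of telling
subspaces of a tensor product apart. Their main theorem says that the
components of $\X_R$ have dimension $\ge1$, that the one-dimensional $\X_R$
form a flat family, and that these have degree $20$ when
$\operatorname{char}\Bbbk\ne2$. The number $20$ comes from a Gr\"obner basis
calculation on one example. We remove the restriction on $\Bbbk$, find the whole
Hilbert function, and determine how much of $R$ the curve remembers.

\subsection{Subspaces of matrices}
Since $\X_R$ is a degeneracy locus, its degree can also be found from the
Porteous formula, and the Eagon--Northcott complex is the standard tool for
studying its ideal. For general $R$ it is isomorphic to the locus
$\Z_R\subseteq\PP(R)$ of tensors of rank $\le2$. The degree $20$ and genus $21$
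of $\Z_R$ follow from the resolution of Gulliksen and Neg\aa rd \cite{GN}. The
main new points here are the two reconstruction statements.

The problem of recovering a map of bundles from its degeneracy locus has been
studied for other bundles, for instance by Araujo--Corr\^ea \cite{AC}, who use
the Eagon--Northcott complex, and by Tanturri \cite{T}. Our argument extracts
from the ideal sheaf of $\X_R$ a direct sum of copies of $R$, regarded as a
quiver representation, and then applies the Krull--Schmidt theorem.

For the abstract curve we use two methods found in papers of Beauville. One is
the computation of a monodromy group from an $E_6$ singularity and Janssen's
classification \cite{B1,J}. The other is the description of determinantal
representations by their cokernels \cite{B2}. Reichstein and Vistoli \cite{RV}
proved that a general determinantal hypersurface of dimension $\ge2$ has
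finitely many such representations up to equivalence. In our case we need, and
prove, that a matrix and its transpose are the only relevant ones.

\subsection{Non-commutative algebraic geometry}
When $TV/(R)$ is a sufficiently good analogue of the polynomial ring in four
variables, $\X_R$ is its line scheme, by work of Shelton and Vancliff
\cite{SV}. They also proved that a one-dimensional line scheme determines the
relations of such an algebra. That result uses more than the subscheme
$\X_R\subseteq\G(2,V)$, which is unchanged when $R$ is replaced by
$(1\otimes g)R$; their line scheme is also realized inside $\PP(V\otimes V)$, as
$\Z_R$. We use only the subscheme of the Grassmannian and assume nothing about
the algebra.

\subsection{}
Section~\ref{prelim} fixes notation, states the theorem, and computes some
cohomology groups. The proof occupies \S\ref{proof}, apart from two explicit
matrices that are treated in \S\ref{egs}. The consequences for line schemes are
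in \S\ref{motive}.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $\dim V=4$ and $\dim V'=m\ge2$. Write $\G=\G(2,V)$ for the Pl\"ucker
quadric in $\PP(\wedge^2V)=\PP^5$, and
\[
0\to\cS\to V\otimes\cO\to\cQ\to0
\]
for its tautological sequence. Then $\cO(1)\cong\det\cQ\cong\det\cS^*$,
$\cQ^*\cong\cQ(-1)$ and $\omega_\G\cong\cO(-4)$.

Let $\B$ be the Grassmannian of $(2m-2)$-dimensional subspaces of $V\otimes V'$.
For $R\in\B$, let $\X_R\subseteq\G$ be the scheme defined by the maximal minors
of the natural map
\[
\varphi_R:R\otimes\cO\longrightarrow F:=\cQ\otimes V'.
\]
The kernel of $\varphi_R$ at a point $Q$ is $R\cap(Q\otimes V')$. For $m=4$ this
is the scheme of \cite{CSV}. Indeed, generic determinantal ideals are prime, so
the special Schubert variety used there is defined by the corresponding minors.

\subsection{}
Let $\Z_R\subseteq\PP(R)$ be the scheme defined by the $3\times3$ minors. When
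$V'=V$, we write $R^t$ for the image of $R$ under
$u\otimes v\mapsto v\otimes u$.

\begin{theorem}\label{main}
Let $\Bbbk$ be algebraically closed, of any characteristic, and let $R\in\B$.
\begin{enumerate}
\item $\X_R$ is non-empty and connected, and its components have dimension
$\ge1$. For general $R$ it is a smooth irreducible curve.
\item If $\dim\X_R=1$, the homogeneous coordinate ring of $\X_R\subseteq\PP^5$
is Cohen--Macaulay with Hilbert series
\[
\frac{1}{(1-t)^2}\Bigg(\sum_{i=0}^{m-2}(i+1)^2t^i+\binom m2t^{m-1}\Bigg).
\]
So these curves form a flat family, with
\[
\deg\X_R=\frac{m(m^2-1)}3,\qquad p_a(\X_R)=1+\frac{m(m^2-1)(3m-8)}{12}.
\]
For $m=4$ the degree is $20$ and the arithmetic genus is $21$.
\item If $\dim\X_R=1$ and $R_1\in\B$, then $\X_{R_1}=\X_R$ as subschemes of $\G$
if and only if $R_1=(1\otimes g)R$ for some $g\in\GL(V')$.
\item Let $\Bbbk=\CC$ and $V'=V$. There is a dense open set $U_1\subseteq\B$
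such that, for $R\in U_1$ and every $R_1\in\B$, the schemes $\X_{R_1}$ and
$\X_R$ are isomorphic if and only if $R_1$ is in the
$\GL(V)\times\GL(V)$-orbit of $R$ or of $R^t$. The image of $U_1$ in the moduli
space $\mathcal M_{21}$ has dimension $30$.
\end{enumerate}
\end{theorem}

\subsection{}
We call a sheaf \emph{acyclic} if all its cohomology, including $H^0$, is zero.
The following facts are of a standard kind (compare \cite{BLV}). We prove them
because we need them in every characteristic.

\begin{lemma}\label{coh}
Let $j\ge0$. Then $H^0(S^j\cQ)=S^jV$, and $H^i(S^j\cQ(d))=0$ if $d\ge-2$ and
$i>0$, or if $d<0$ and $i\le1$. In particular $H^1(S^j\cQ(d))=0$ for all $d$,
and $S^j\cQ(d)$ is acyclic for $d=-1,-2$. Moreover
$H^i(\cO(d))=H^i(\cQ(d))=0$ for $0<i<4$ and all $d$.
\end{lemma}

\begin{proof}
On the variety of flags $Q\subset H\subset V$ with $\dim H=3$, put $L_1=H/Q$ and
$L_2=V/H$. This variety is the bundle of rank one quotients of $\cQ$, and
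$\cO(1)$ pulls back to $L_1\otimes L_2$. Hence
$H^i(S^j\cQ(d))=H^i(L_1^d\otimes L_2^{d+j})$.

For $d\ge0$ this line bundle is globally generated, so it has no higher
cohomology by Kempf's vanishing theorem \cite{K}. The map $(Q,H)\mapsto H$ is a
$\PP^2$-bundle over $\PP^3$, the bundle $L_2$ is the pull-back of
$\cO_{\PP^3}(1)$, and our line bundle has degree $d$ on the fibers. So its
zeroth and first direct images vanish for $d<0$, all direct images vanish for
$d=-1,-2$, and $H^0=S^jV$ for $d=0$. The last assertion is now known for
$d\ge-2$, and follows for $d\le-3$ by Serre duality.
\end{proof}

\begin{corollary}\label{homs}
The bundles $\cQ^*$, $\cQ^{*\otimes2}$ and $\cQ^{*\otimes2}\otimes\cQ$ are
acyclic, and $\cQ^*\otimes\cQ$ has no higher cohomology. The spaces
\[
\End(\cQ),\quad \Hom(\cQ^{\otimes2},\cO(1)),\quad \End(\cQ^{\otimes2}),\quad
\Hom(\cQ,\cO(1)),\quad \Hom(\cQ,\cQ^{\otimes2})
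\]
have dimensions $1,1,2,4,8$ respectively.
\end{corollary}

\begin{proof}
The exact sequences $0\to S^{j-1}\cQ(1)\to\cQ\otimes S^j\cQ\to S^{j+1}\cQ\to0$
give filtrations with the following factors:
\[
\cQ^{\otimes2}:\ \cO(1),\ S^2\cQ;\qquad
\cQ^{\otimes3}:\ \cQ(1)^{\oplus2},\ S^3\cQ;\qquad
\cQ^{\otimes4}:\ \cO(2)^{\oplus2},\ S^2\cQ(1)^{\oplus3},\ S^4\cQ.
\]
Now use $\cQ^*\cong\cQ(-1)$ and Lemma~\ref{coh}.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proof}

\subsection{The Hilbert series}
Suppose $\dim\X_R=1$, and let $\cI\subseteq\cO_\G$ be the ideal sheaf of $\X_R$.
The maximal minors of $\varphi_R$ have the largest possible grade, namely $3$,
so their Eagon--Northcott complex is exact \cite[Thm.~A2.10]{E}. Since
$(\wedge^{2m-j}F^*)(m)\cong\wedge^jF$, it takes the form
\begin{equation}\label{EN}
0\to E_2\to E_1\to E_0\to\cI(m)\to0,\qquad E_1=R\otimes F,\quad E_0=\wedge^2F.
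\end{equation}
Here $E_2$ is a trivial bundle, and $E_1\to E_0$ is
$r\otimes f\mapsto\varphi_R(r)\wedge f$. A basis $e_1,\dots,e_m$ of $V'$ gives
\begin{equation}\label{split}
E_0\cong\bigoplus_i\wedge^2\cQ\ \oplus\ \bigoplus_{i<j}\cQ\otimes\cQ.
\end{equation}
So $E_0$ is filtered with $\binom{m+1}2$ factors $\cO(1)$ and $\binom m2$
factors $S^2\cQ$. For a vector bundle $\cE$, splitting \eqref{EN} into short
exact sequences gives two rules.
\begin{itemize}
\item[(A)] If $H^{i+j}(E_j\otimes\cE)=0$ for $j=0,1,2$, then
$H^i(\cI(m)\otimes\cE)=0$.
\item[(B)] If $E_1\otimes\cE$ and $E_2\otimes\cE$ are acyclic, then
$H^0(E_0\otimes\cE)\to H^0(\cI(m)\otimes\cE)$ is bijective.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Lemma~\ref{coh} and (A) give $H^1(\cI(d))=0$ for all $d$. As $\G$ is a quadric
in $\PP^5$, the same holds for the ideal sheaf of $\X_R$ in $\PP^5$. Hence the
two-dimensional homogeneous coordinate ring of $\X_R$ is Cohen--Macaulay. Write
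its Hilbert series as $h(t)/(1-t)^2$.

For $d\ge m-2$, Lemma~\ref{coh} and (A) give $H^2(\cI(d))=0$, so
$H^1(\cO_{\X_R}(d))=0$. For a Cohen--Macaulay coordinate ring of a curve,
$\deg h-2$ is the largest $d$ for which this last group is non-zero. Therefore
$\deg h\le m-1$.

Rule (B), with $\cE=\cO(-2)$ and $\cE=\cO(-1)$, gives $h^0(\cI(m-2))=0$ and
$h^0(\cI(m-1))=\binom{m+1}2$. The Hilbert series of $\G$ is $(1+t)/(1-t)^5$, so
\[
h(t)\equiv\frac{1+t}{(1-t)^3}-\binom{m+1}2t^{m-1}\pmod{t^m}.
\]
Since $(1+t)/(1-t)^3=\sum(i+1)^2t^i$ and $m^2-\binom{m+1}2=\binom m2$, this is
the stated polynomial. The degree is $h(1)$ and the arithmetic genus is
$1+h'(1)-h(1)$. Finally, a projective family with constant Hilbert polynomial
over an integral base is flat.
\end{proof}

\subsection{Connectedness and smoothness}\label{smooth}
Let $\widetilde\X_R\subseteq\G\times\PP(R)$ be the zero scheme of the composite
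$\cO_{\PP(R)}(-1)\to R\otimes\cO\to F$. Solving the linear equations locally
shows two things. The projection $\widetilde\X_R\to\X_R$ is an isomorphism over
the locus where $\dim\ker\varphi_R=1$. The projection $\widetilde\X_R\to\Z_R$ is
an isomorphism over the tensors of rank exactly $2$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The tensors of rank $\le2$ form a variety of dimension $2m+3$ in $\PP^{4m-1}$,
which meets $\PP(R)=\PP^{2m-3}$. So $\X_R\ne\emptyset$. The reduced incidence
variety $\X=\{(R,Q):Q\in\X_R\}$ is a bundle over $\G$ whose fiber is a Schubert
variety of codimension $3$ in $\B$. Hence $\X$ is irreducible of dimension
$\dim\B+1$. It follows that all components of all fibers of $\X\to\B$ have
dimension $\ge1$, and that the general fiber is a curve.

Such a curve is connected, because $H^1(\cI)=0$. So in the Stein factorization
$\X\to\B'\to\B$ the finite map from the variety $\B'$ is generically bijective,
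hence purely inseparable. As $\B$ is normal, it is bijective. Thus every $\X_R$
is connected.

The tensors of rank one form a variety of dimension $m+2$, which a general
$\PP(R)$ misses. The condition $\dim(R\cap(Q\otimes V'))\ge2$ has codimension $8$
in $\B$, so for general $R$ it holds for no $Q$. Then $\X_R\cong\Z_R$, and this
is smooth by Bertini's theorem.
\end{proof}

\subsection{Recovering $R$ from the embedded curve}
For $v\in V$, let $\bar v$ be the corresponding section of $\cQ$. For each sheaf
$\cE$ on $\G$ there is a map, natural in $\cE$,
\[
\nu_\cE:V\otimes\Hom(\cQ\otimes\cQ,\cE)\to\Hom(\cQ,\cE),\qquad
v\otimes\alpha\mapsto\alpha(\bar v\otimes-).
\]

\begin{proposition}\label{kron}
If $\dim\X_R=1$, there is an isomorphism
$\Hom(\cQ\otimes\cQ,\cI(m))\cong V'\otimes V'$ under which the kernel of
$\nu_{\cI(m)}$ becomes $R\otimes V'\subseteq V\otimes V'\otimes V'$.
\end{proposition}

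\begin{proof}
Send $u\otimes w\in V'\otimes V'$ to the map
$p\otimes q\mapsto(p\otimes u)\wedge(q\otimes w)$ from $\cQ\otimes\cQ$ to $E_0$.
In terms of \eqref{split}, $e_i\otimes e_i$ gives the projection onto the $i$th
copy of $\wedge^2\cQ$. For $i<j$, the tensors $e_i\otimes e_j$ and
$e_j\otimes e_i$ give the identity and minus the flip of the $(i,j)$ copy of
$\cQ\otimes\cQ$. These maps are linearly independent in any characteristic. By
Corollary~\ref{homs} and (B),
\[
V'\otimes V'\cong\Hom(\cQ\otimes\cQ,E_0)\cong\Hom(\cQ\otimes\cQ,\cI(m)).
\]

Next, $\nu_{E_0}$ is bijective. By \eqref{split} and the dimensions in
Corollary~\ref{homs}, it suffices to check injectivity on each summand. On
$\wedge^2\cQ$ the map is $v\mapsto\bar v\wedge-$, which is injective. On
$\cQ\otimes\cQ$ it sends $(v,v_1)$ to
$q\mapsto\bar v\otimes q-q\otimes\bar v_1$. This vanishes only if
$\bar v=\bar v_1=0$ in every fiber, because $\cQ$ has rank $2$.

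Since $H^1(\cQ^*\otimes E_2)=0$, the sequence
\[
\Hom(\cQ,E_1)\to\Hom(\cQ,E_0)\to\Hom(\cQ,\cI(m))
\]
is exact. Its first term is $R\otimes V'$, as $\End(\cQ)=\Bbbk$. The first arrow
sends $r\otimes w$ to $q\mapsto\varphi_R(r)\wedge(q\otimes w)$, which is
$\nu_{E_0}(r\otimes w)$. The naturality of $\nu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
The ``if'' direction is clear. For a subspace $T\subseteq V\otimes W$,
contraction with a fixed basis of $V^*$ gives four maps $T\to W$, that is, a
representation $K(T,W)$ of the quiver with two vertices and four parallel
arrows. An isomorphism $K(T,W)\cong K(T_1,W_1)$ is the same as an isomorphism
$g:W\to W_1$ with $(1\otimes g)T=T_1$.

By Proposition~\ref{kron}, the subscheme $\X_R$ determines the isomorphism class
of
\[
K(R\otimes V',V'\otimes V')\cong K(R,V')^{\oplus m}.
\]
So $\X_{R_1}=\X_R$ implies $K(R_1,V')^{\oplus m}\cong K(R,V')^{\oplus m}$. The
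Krull--Schmidt theorem gives $K(R_1,V')\cong K(R,V')$.
\end{proof}

\subsection{A distinguished theta characteristic}
For the rest of \S\ref{proof}, $\Bbbk=\CC$ and $V'=V$. On $\PP(R)=\PP^5$ there
is a tautological $4\times4$ matrix of linear forms
$M:V^*\otimes\cO(-1)\to V\otimes\cO$. We shall recover from the abstract curve
first the embedding $\Z_R\subseteq\PP(R)$, then $\det M$, and then $M$.

If $\Z_R$ is a curve, the ideal of $3\times3$ minors of $M$ has the
Gulliksen--Neg\aa rd resolution \cite{GN}, \cite[\S2.D]{BV} over the polynomial
ring $P$:
\[
0\to P(-8)\to P(-5)^{16}\to P(-4)^{30}\to P(-3)^{16}\to P.
\]
So this ideal is saturated, and $\Z_R$ is connected and arithmetically
Cohen--Macaulay, of degree $20$, with $\omega\cong\cO(2)$. Writing
$\theta_R=\cO_{\Z_R}(1)$, we have
\begin{equation}\label{theta}
\theta_R^2\cong\omega,\qquad H^0(\theta_R)=R^*,\qquad H^0(\omega)=S^2R^*.
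\end{equation}
Let $U_0\subseteq\B$ be the dense open set where $\Z_R$ is a smooth curve and $R$
contains no tensor of rank one. It is stable under transposition.

\begin{lemma}\label{U0}
$\X_R$ is a smooth curve if and only if $R\in U_0$. In that case
$z\mapsto\operatorname{im}M(z)$ is an isomorphism $\Z_R\to\X_R$, and
$\X_R\cong\X_{R^t}$.
\end{lemma}

\begin{proof}
If $0\ne u\otimes v\in R$, then $\X_R$ contains the surface $\{Q:u\in Q\}$. If
$\dim\ker\varphi_R\ge2$ at $Q$, then the maximal minors vanish to order $\ge2$
at $Q$, so the tangent space to $\X_R$ there has dimension $4$. Neither can
happen when $\X_R$ is a smooth curve, and then $\X_R\cong\Z_R$ by
\S\ref{smooth}.

Conversely, if $R\in U_0$ then $\Z_R$ is irreducible of degree $20$ and so
contains no line. Hence $\dim\ker\varphi_R\le1$ everywhere, and \S\ref{smooth}
applies again. Finally $\Z_{R^t}\cong\Z_R$.
\end{proof}

We use the following theorem of Janssen \cite{J}, in the form given in
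\cite[Th\'eor\`eme~3]{B1} and reduced modulo $2$. Let $L$ be a lattice with a
unimodular alternating form, let $\Delta\subseteq L$, and let $\Gamma$ be the
group generated by the transvections $x\mapsto x+\langle x,\delta\rangle\delta$
with $\delta\in\Delta$. \emph{Suppose that $\Delta$ generates $L$, is a single
$\Gamma$-orbit, and contains six elements whose intersection diagram is $E_6$.
Then the image of $\Gamma$ in $\operatorname{Sp}(L/2L)$ is either the whole
group or the orthogonal group of a quadratic form whose polar form is the given
one.}

\begin{proposition}\label{unique.theta}
For general $R\in U_0$, the only even theta characteristic on $\Z_R$ with a
non-zero section is $\theta_R$.
\end{proposition}

\begin{proof}
Let $T\subseteq\PP^{15}$ be the smooth $11$-dimensional variety of matrices of
rank exactly $2$. It is the complement of a closed set of codimension $3$ in the
$\PP^7$-bundle $\PP(\cS\otimes V)$ over $\G$, so it is simply connected. A
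general $\PP^6$ misses the matrices of rank one and meets $T$ in a smooth
projective surface $\Sigma$. A general linear section of dimension $\ge2$ of a
smooth connected quasi-projective variety has the same fundamental group as that
variety \cite[Part~II, \S1.2]{GM}. So $\Sigma$ is simply connected.

Take a Lefschetz pencil of hyperplane sections of $\Sigma$. Its smooth members
are curves $\Z_R$ with $R\in U_0$. Fix one, and put $L=H_1(\Z_R,\ZZ)$. By
Picard--Lefschetz theory \cite{L}, the monodromy group $\Gamma$ of the pencil is
generated by the transvections in the vanishing cycles. These cycles are
conjugate under $\Gamma$ up to sign, and they generate the kernel of
$L\to H_1(\Sigma,\ZZ)=0$. In \S\ref{E6} we choose $\Sigma$ and the pencil so that
six vanishing cycles form an $E_6$ diagram. Two cycles with intersection number
$1$ give a copy of $\mathrm{SL}_2(\ZZ)$ in $\Gamma$ that reverses their signs, so
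the vanishing cycles form a single orbit. Thus Janssen's theorem applies.

Identify $L/2L$ with the group of line bundles $\eta$ on $\Z_R$ with
$\eta^2\cong\cO$. Since $h^0(\theta_R)=6$ is even,
\[
q(\eta)=h^0(\theta_R\otimes\eta)\bmod2
\]
is a quadratic form whose polar form is the intersection form, and it is
constant in families \cite{M}. As $\theta_R$ is defined over all of $U_0$, the
group $\Gamma$ preserves $q$. By Janssen's theorem its image contains some
orthogonal group $O(q')$. Then $q-q'$ is an $O(q')$-invariant linear form, so it
is zero. By Witt's theorem, $\Gamma$ is therefore transitive on
$\{\eta\ne0:q(\eta)=0\}$.

It follows that the even theta characteristics other than $\theta_R$ form an
irreducible finite \'etale cover of $U_0$. Those with a non-zero section form a
closed subset. This subset is not the whole cover, for otherwise every theta
characteristic on $\Z_R$ would have a section. That is impossible on a smooth
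complex curve: the squares of the theta functions with half-integer
characteristics span the base-point-free system $|2\Theta|$, so they do not all
vanish at the origin. Hence the image of this subset in $U_0$ is a proper closed
subset.
\end{proof}

\subsection{Recovering the determinant}
Let $R\in U_0$. We identify $\Z=\Z_R$ with $\X_R$, and write $\theta=\theta_R$
and $\cH=\cO_\G(1)|_\Z$. On $\Z$ the matrix $M$ factors as
\[
V^*\otimes\theta^{-1}\twoheadrightarrow\cS|_\Z\hookrightarrow V\otimes\cO_\Z .
\]
Consider the condition
\begin{equation}\label{minors}
\text{the $2\times2$ minors of $M$ span $S^2R^*$.}
\end{equation}
It is open on $\B$, and \S\ref{skew} shows that it is not empty.

\begin{lemma}\label{sections}
Let $R\in U_0$ satisfy \eqref{minors}.
\begin{enumerate}
\item[(a)] Every map $\cS|_\Z\to\cQ|_\Z$ is induced by an element of $\End(V)$.
\item[(b)] The map $V^*\to H^0(\cS|_\Z\otimes\theta)$ induced by $M$ is
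surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\Z$, the map $\wedge^2M$ factors through $\det\cS|_\Z=\cH^{-1}$. So each
$2\times2$ minor is the product of a Pl\"ucker coordinate and a section of
$\omega\otimes\cH^{-1}$. By \eqref{theta} and \eqref{minors}, the multiplication
map
\[
\wedge^2V^*\otimes H^0(\omega\otimes\cH^{-1})\to H^0(\omega)
\]
is onto. Its Serre dual $H^1(\cO_\Z)\to\wedge^2V\otimes H^1(\cH)$ is therefore
injective. Also $H^0(\cH)=\wedge^2V^*$, by Theorem~\ref{main}(2). The Euler
sequence of the Pl\"ucker $\PP^5$ now shows that every section of
$T_{\PP^5}|_\Z$ is the restriction of a linear vector field
$\xi\in\End(\wedge^2V)$.

A map $\cS|_\Z\to\cQ|_\Z$ is such a section with values in $T_\G$. If $p$ is the
Pl\"ucker form, the derivative of $p$ along $\xi$ is then a quadric containing
$\X_R$. By Theorem~\ref{main}(2) it is a multiple of $p$. So
$\xi\in\CC\oplus\mathfrak{so}(p)$, which is the image of $\End(V)$.

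(b) The surjection $V^*\otimes\cO_\Z\to\cS|_\Z\otimes\theta$ is dual to the
inclusion of the image of $M^t$. That image is the tautological subbundle on
$\X_{R^t}$. Since $H^0(\G,\cS^*)=V^*$, it is enough to show that
$H^1(\cI\otimes\cS^*)=0$, where $\cI$ is now the ideal sheaf of $\X_{R^t}$.

By (A) and Serre duality, this follows from the vanishing of
$H^3(E_0^*\otimes\cS)$, $H^2(\cQ^*\otimes\cS)$ and $H^1(\cS)$. The last group is
zero because $H^0(\cQ)=V$. For the other two, the tautological sequence reduces
us to the groups
\[
H^2(E_0^*\otimes\cQ),\quad H^3(E_0^*),\quad H^1(\cQ^*\otimes\cQ),\quad
H^2(\cQ^*).
\]
These vanish by \eqref{split}, Lemma~\ref{coh} and Corollary~\ref{homs}.
\end{proof}

\begin{proposition}\label{quartic}
If $R\in U_0$ satisfies \eqref{minors}, then $\det M\ne0$, and every quartic
form on $\PP(R)$ that is singular along $\Z$ is a scalar multiple of $\det M$.
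The first assertion holds for all $R\in U_0$.
\end{proposition}

\begin{proof}
Let $z\in\Z$, and choose bases and an affine chart in which
$M(z)=\operatorname{diag}(1,1,0,0)$. Near $z$, the curve $\Z$ is defined by the
four entries of the Schur complement of the upper left block. Its differential
$n$ at $z$ is the lower right block of $dM$. Since $\Z$ is smooth of codimension
$4$, the map $n$ is onto the space of $2\times2$ matrices. The leading term of
$\det M$ at $z$ is $\det n$, so $\det M\ne0$.

Let $f$ be a quartic singular along $\Z$. It lies in the ideal of $3\times3$
minors, so $f=\tr(N\adj M)$ for a matrix of linear forms
$N:V^*\otimes\cO(-1)\to V\otimes\cO$. At $z$ we have $\adj M=0$ and
$d(\adj M)=\operatorname{diag}(0,\adj n)$. Hence $df=\tr(\bar N\adj n)$, where
$\bar N:\ker M(z)\to\operatorname{coker}M(z)$ is the lower right block of
$N(z)$. As $df=0$ and $n$ is onto, $\bar N=0$.

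This holds at every $z\in\Z$. So the map $V^*\otimes\theta^{-1}\to\cQ|_\Z$
induced by $N$ is the composite of $M$ with a map $\cS|_\Z\to\cQ|_\Z$. By
Lemma~\ref{sections}(a) there is $a\in\End(V)$ such that $N-aM$ takes values in
$\cS$ along $\Z$. By Lemma~\ref{sections}(b), $N-aM=Mb$ on $\Z$ for some
$b\in\End(V^*)$. No non-zero linear form vanishes on $\Z$, so $N=aM+Mb$ on
$\PP(R)$. Therefore $f=(\tr a+\tr b)\det M$.
\end{proof}

\subsection{Recovering the matrix}
The scheme
\[
\widetilde D=\{(z,\lambda)\in\PP(R)\times\PP(V^*):\lambda M(z)=0\}
\]
is the intersection of four divisors of bidegree $(1,1)$. For general $R$ these
divisors are general. By the theorems of Bertini and Lefschetz, we then have
\begin{equation}\label{pic}
\text{$\widetilde D$ is a smooth fourfold, and $\Pic\widetilde D$ is generated
by the two hyperplane classes.}
\end{equation}

\begin{proposition}\label{matrix}
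Let $R\in U_0$ satisfy \eqref{pic}. Let $M_1$ be a $4\times4$ matrix of linear
forms on $\PP(R)$ that has rank $\le2$ exactly on $\Z$, and whose determinant is
a non-zero multiple of $\det M$. Then $M_1=aMb$ or $M_1=aM^tb$ for constant
invertible matrices $a,b$.
\end{proposition}

\begin{proof}
Let $D=\{\det M=0\}$ and $D^\circ=D\setminus\Z$. Let $\cC$, $\cC^t$ and $\cC_1$
be the cokernels of $M$, $M^t$ and $M_1$. They restrict to line bundles on
$D^\circ$. The image of $\adj M$ is the kernel of $M$, suitably twisted, so
$\cC^t\cong\cC^{-1}(3)$ on $D^\circ$.

The projection $\widetilde D\to D$ is an isomorphism over $D^\circ$, and it
identifies $\cO(0,1)$ with $\cC$ there. By \eqref{pic}, $D^\circ$ is smooth and
$\cC_1\cong\cC^{\beta}(\alpha)$ on $D^\circ$ for some integers $\alpha,\beta$.

A general $\PP^3$ misses $\Z$ and meets $D$ in a smooth quartic surface. Let
$h,\ell,\ell_1$ be the classes of $\cO(1),\cC,\cC_1$ on this surface. The
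restrictions of $\cC$ and $\cC_1$ both have Hilbert polynomial
\[
4\binom{d+3}3-4\binom{d+2}3=2d^2+6d+4 .
\]
Riemann--Roch gives $h\cdot\ell=h\cdot\ell_1=6$ and $\ell^2=\ell_1^2=4$, while
$h^2=4$. So $4\alpha+6\beta=6$, whence $2\ell_1-3h=\beta(2\ell-3h)$. Both
$2\ell_1-3h$ and $2\ell-3h$ have square $-20$. Thus $(\alpha,\beta)$ is $(0,1)$
or $(3,-1)$, and $\cC_1$ is isomorphic on $D^\circ$ to $\cC$ or to $\cC^t$.

All three sheaves are Cohen--Macaulay with support $D$, and $\Z$ has codimension
$3$ in $D$. So each is the direct image of its restriction to $D^\circ$, and the
isomorphism extends to $\PP(R)$. The matrices are the minimal presentations of
the graded modules of twisted global sections of their cokernels. The result
follows from the uniqueness of minimal presentations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Let $U_1\subseteq U_0$ be a dense open set on which \eqref{minors}, \eqref{pic}
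and the conclusion of Proposition~\ref{unique.theta} hold. The ``if'' direction
follows from Lemma~\ref{U0}.

Suppose $R\in U_1$ and $\X_{R_1}\cong\X_R$. By Lemma~\ref{U0}, $R_1\in U_0$ and
$\Z_{R_1}\cong\Z_R$. The theta characteristic $\theta_{R_1}$ has $h^0=6$, so it
corresponds to $\theta_R$ by Proposition~\ref{unique.theta}. By \eqref{theta},
the isomorphism of curves extends to an isomorphism $\PP(R_1)\cong\PP(R)$.

Use this to regard the tautological matrix $M_1$ of $R_1$ as a matrix on
$\PP(R)$. Its $3\times3$ minors define $\Z_R$, so $\det M_1$ is singular along
$\Z_R$. By Proposition~\ref{quartic}, $\det M_1$ is a non-zero multiple of
$\det M$. Proposition~\ref{matrix} now gives $R_1=aRb$ or $R_1=aR^tb$.

It remains to count dimensions. The stabilizer of $R$ in $\PGL(V)\times\PGL(V)$
acts on $\Z_R$. An element acting trivially fixes $\X_R$ and $\X_{R^t}$
pointwise. These irreducible curves span $\PP(\wedge^2V)$, so the element is the
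identity. As $\Z_R$ has genus $21$, the stabilizer is finite. So the fibers of
$U_1\to\mathcal M_{21}$ have dimension $30$, and the image has dimension
$60-30=30$.
\end{proof}

\section{Examples}\label{egs}

The first two examples supply the facts that were postponed in \S\ref{proof}.

\subsection{An example satisfying (\ref{minors})}\label{skew}
Let $R$ be the space of complex skew-symmetric matrices $(x_{ij})$. The
$2\times2$ minors include, up to sign, the six squares $x_{ij}^2$ and the twelve
products $x_{ij}x_{ik}$. The minors whose row and column sets are complementary
include
\[
x_{13}x_{24}-x_{14}x_{23},\qquad x_{12}x_{34}+x_{14}x_{23},\qquad
x_{13}x_{24}-x_{12}x_{34}.
\]
These three are linearly independent, so they span the three remaining
monomials. Hence \eqref{minors} holds for this $R$, and therefore for general
$R$.

\subsection{An example with an $E_6$ singularity}\label{E6}
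On $\PP^6$, with coordinates $t,x,y,z_1,z_2,z_3,w$, consider
\[
M_0=\begin{pmatrix}
t&0&x&z_3\\
0&t&y&z_1\\
0&y&z_1&z_2\\
x&z_1&z_3&w
\end{pmatrix}.
\]
In the chart $t=1$, its rank is $\le2$ where the Schur complement vanishes:
\[
z_1-y^2=z_2-yz_1=z_3-x^2-yz_1=w-xz_3-z_1^2=0 .
\]
These equations have invertible Jacobian with respect to $(z_1,z_2,z_3,w)$. They
define a smooth surface with coordinates $x,y$, on which
\[
w=f_0(x,y)=x^3+y^4+xy^3 .
\]
The monomial $xy^3$ has weight greater than $1$ for the weights
$(\frac13,\frac14)$. So $f_0$ has a singularity of type $E_6$ at the origin.

Choose a matrix of linear forms $M$, very close to $M_0$, whose rank $\le2$
locus $\Sigma$ is a smooth simply connected surface containing no matrix of rank
one. This is possible because a general matrix has these properties. After a
further small linear change of coordinates, the hyperplanes spanned by $t$ and
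$w$ cut out a Lefschetz pencil on $\Sigma$.

By the implicit function theorem, $\Sigma$ contains a graph over a fixed ball in
the $(x,y)$-plane, on which $w/t$ is a holomorphic function $f$ close to $f_0$.
The critical points of $f$ are singular points of members of the pencil. They
are therefore non-degenerate, with distinct critical values, so $f$ is a
Morsification of $f_0$.

The Milnor fiber of $f$ is an open subset of a smooth member of the pencil. It
carries a distinguished basis of vanishing cycles with diagram $E_6$
\cite[Part~I]{AGV}. The paths defining these cycles can be moved slightly to
avoid the finitely many other critical values of the pencil. So they are
vanishing cycles of the pencil, with the same intersection numbers. This
completes the proof of Proposition~\ref{unique.theta}, and so of
Theorem~\ref{main}.

\subsection{An example involving elliptic curves}
In \cite[\S4.5]{CSV}, $\X_R$ is the union of a curve $C$ made of four disjoint
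conics and a curve $E$ made of three disjoint elliptic quartics. The set
$C\cap E$ has $24$ points. Since $\X_R$ is Cohen--Macaulay of degree
$20=\deg C+\deg E$, it is reduced. Theorem~\ref{main}(2) gives
\[
-20=\chi(\cO_{\X_R})=4+0-\operatorname{length}(C\cap E).
\]
So the intersection has length $24$, and all $24$ points are nodes.

\subsection{An example with $\X_R=\G$}
Let $V'=V$. If $R$ is the space of alternating tensors, then $\X_R=\G$. The same
is true if $R$ contains $V\otimes v$ for some $v\ne0$. Only the second kind of
space contains tensors of rank one. So the hypothesis $\dim\X_R=1$ cannot be
dropped from Theorem~\ref{main}(3).

\section{Motivation}\label{motive}

\subsection{Line schemes}
Let $A=TV/(R)$ be an Artin--Schelter regular domain of global dimension $4$ with
Hilbert series $(1-t)^{-4}$. The scheme that parametrizes its line modules is
$\X_R$; see \cite{SV} and \cite[\S1.5.1]{CSV}. Parts (1)--(3) of
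Theorem~\ref{main} require no genericity, so they apply to all such algebras.

\begin{corollary}
In any characteristic, the line scheme of $A$ is connected. Suppose it has
dimension one. Then it is an arithmetically Cohen--Macaulay curve in $\PP^5$
with Hilbert polynomial $20d-20$. It lies on no quadric other than the Pl\"ucker
quadric, and on exactly ten independent cubics modulo that quadric. If a second
such algebra $TV/(R_1)$ has the same line scheme in $\G(2,V)$, then
$R_1=(1\otimes g)R$ for some $g\in\GL(V)$. \qed
\end{corollary}

\subsection{}
The classification of these algebras is incomplete; see \cite{I} for recent
progress. The corollary shows that a one-dimensional line scheme retains all of
$R$ apart from one change of basis. We do not claim that this change of basis
$g$ is an automorphism of $A$. Nor do we know whether the relations of any
regular algebra lie in the open set $U_1$ of Theorem~\ref{main}(4).

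\end{document}
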